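\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\let\epsilon=\varepsilon
\let\phi=\varphi
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathscr E}
\newcommand{\MM}{\mathscr M}
\newcommand{\Sph}{\mathcal S}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\title{Confining replicator-mutator equations:\\
a short route to ground states and long time dynamics}
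\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
Alfaro, Gabriel and Kavian showed that, for an even mutation kernel and a confining potential linked by an integral condition, solutions of the replicator-mutator equation converge exponentially fast to the ground state in $L^p$, in $C_0$ and in total variation. We give a short proof under the same assumptions. Bessel's inequality yields the ground state and the $L^2$ spectral gap together. The decay is then carried to the other spaces by using one Duhamel formula where the potential is small and the other one where it is large. No compactness criterion, spectral theory of positive semigroups or interpolation is needed, and the same rate is obtained in every space.

\medskip
\noindent\underline{Key Words:} mutation and selection, nonlocal diffusion, ground state, spectral gap.

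\medskip
\noindent\underline{AMS Subject Classifications:} 45K05, 45C05, 35B40, 92D15.
\end{abstract}

\section{Introduction}\label{sec:intro}

This note is about the replicator-mutator equation
\begin{equation}\label{eq:rep-mut}
\partial_t u=\sigma^2(J*u-u)-\Big(W(x)-\int_{\R^N}W(y)u(t,y)\,dy\Big)u,\qquad t>0,\ x\in\R^N,
\end{equation}
which goes back to M.~Kimura~\cite{Kim}. The unknown $u(t,\cdot)$ is the distribution of a trait in a population. Mutations occur at rate $\sigma^2>0$ and shift the trait according to the probability density $J$. Selection acts through the fitness $-W$, where $W$ tends to $+\infty$ at infinity.

The main theorem of M.~Alfaro, P.~Gabriel \& O.~Kavian~\cite{AGK} describes the large time behaviour of~\eqref{eq:rep-mut} when $J$ is even. It comes with two linear statements: the problem
\begin{equation}\label{eq:eigenvalue}
-\sigma^2(J*u-u)+Wu=\lambda u
\end{equation}
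has a positive ground state, and this ground state governs the solutions of
\begin{equation}\label{eq:linear}
\partial_t u=\sigma^2(J*u-u)-Wu .
\end{equation}
Our purpose is to prove all three results, Theorems~\ref{thm:eigen}, \ref{thm:linear} and~\ref{thm:rep-mut} below, by simpler means.

\medskip

Some condition linking $J$, $\sigma$ and $W$ is needed, since the equilibrium may otherwise carry atoms. For this phenomenon and for criteria excluding it, see R.~B\"urger~\cite{Bur}, R.~B\"urger \& I.M.~Bomze~\cite{BB} and F.~Li, J.~Coville \& X.~Wang~\cite{LCW}. The study of the dynamics through perturbations of positive semigroups goes back to~\cite{Bur}. In~\cite{AGK}, the ground state is the limit of a minimizing sequence, and its uniqueness comes from a strong maximum principle and a sliding argument. The semigroup is then shown to be quasi-compact, in $L^p$ by the Riesz--Fr\'echet--Kolmogorov theorem and in $C_0$ by Ascoli's theorem. Convergence follows from the theory of the essential growth bound, a structure theorem for positive quasi-compact semigroups, duality and interpolation.

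More recently, C.~Fonte Sanchez, P.~Gabriel \& S.~Mischler~\cite[Section~12]{FGM} treated~\eqref{eq:linear} within a general Krein--Rutman theory, which includes Doeblin--Harris methods. Their hypotheses differ from those of~\cite{AGK} and allow kernels that are not even. A general probabilistic approach to convergence in total variation is developed by A.~Velleret~\cite{Vel}, and P.~Pollett~\cite{Pol} obtains the equilibrium of a confining model with discrete traits from the Krein--Rutman theorem.

\medskip

When $J$ is even, these theories can be replaced by direct estimates. Each of ours splits $\R^N$ into a sublevel set of $W$ and its complement. The sublevel set has finite measure, so that $L^2$ information suffices there. On the complement selection dominates mutation, and the convolution term can be absorbed. Besides classical inequalities, we use only the spectral theorem for self-adjoint operators and the bounded perturbation theorem which defines the solutions of~\eqref{eq:linear}.

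The ingredients have well-known origins. Counting eigenfunctions with Bessel's inequality is the classical argument for square integrable kernels. It replaces here Weyl's theorem on the essential spectrum~\cite[Section~XIII.4]{RS4}. For potentials vanishing at infinity, other eigenvalue counts are given by D.~Borisov, A.~Piatnitski \& E.~Zhizhina~\cite{BPZ}. Comparing $u$ with $|u|$ is the usual way to prove that a ground state is simple, see M.~Reed \& B.~Simon~\cite[Section~XIII.12]{RS4}. Carrying a decay estimate from a Hilbert space to other spaces through Duhamel's formula is the idea of the enlargement method of M.P.~Gualdani, S.~Mischler \& C.~Mouhot~\cite{GMM}, although we use none of their theorems. From~\cite{AGK} we keep the test function, the splitting of the generator into multiplication and convolution, and the reduction of~\eqref{eq:rep-mut} to~\eqref{eq:linear} by normalization.

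\section{Main results}\label{sec:main}

Functions and measures are real valued and defined on $\R^N$. The letter $E$ stands for any of the following spaces: $L^p$ with $1\le p<\infty$; the space $C_0$ of continuous functions vanishing at infinity, with the supremum norm; the space $\MM$ of bounded measures, with the total variation norm. We regard $L^1$ as a subspace of $\MM$, and write $\langle u,f\rangle$ for the integral of $f$ against a function or a measure $u$. A set such as $\{x:W(x)\le M\}$ is written $[W\le M]$.

The following four assumptions are those of~\cite{AGK}. They are in force throughout.

\begin{assumption}[The kernel]\label{ass:J}
$J$ is a probability density which belongs to $L^2$ and is positive almost everywhere on some ball $B(0,r_0)$.
\end{assumption}

\begin{assumption}[Symmetry]\label{ass:even}
$J$ is even.
\end{assumption}

\begin{assumption}[The potential]\label{ass:W}
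$W$ is continuous, nonnegative, and tends to $+\infty$ at infinity.
\end{assumption}

\begin{assumption}[Mutation against selection]\label{ass:link}
For some $\epsilon>0$ and some Borel set $B$, the set $B_\epsilon:=B\cap[W\ge\epsilon]$ satisfies
\begin{equation}\label{eq:link}
\sigma^2\iint_{B_\epsilon\times B_\epsilon}\frac{J(x-y)}{W(x)W(y)}\,dxdy>\int_{B_\epsilon}\frac{dx}{W(x)} .
\end{equation}
\end{assumption}

Put $K:=\sigma^2J$, so that $\|K*u\|_E\le\sigma^2\|u\|_E$. The operator
\[
Lu:=Wu-K*u,\qquad D(L):=\{u\in L^2:Wu\in L^2\},
\]
is a bounded symmetric perturbation of a multiplication operator. It is thus self-adjoint, and its spectrum $\Sp L$ lies in $[-\sigma^2,\infty)$. Let
\[
\E(u):=\int Wu^2-\langle K*u,u\rangle,\qquad
\Sph:=\Big\{u:\|u\|_{L^2}=1,\ \int Wu^2<\infty\Big\},\qquad
\lambda_1:=\inf_{\Sph}\E .
\]
Truncation to large balls shows that the infimum is the same on $\Sph\cap D(L)$, whence $\lambda_1=\min\Sp L$. We also set
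\begin{equation}\label{eq:gamma}
\lambda_*:=\lambda_1+\sigma^2,\qquad
\lambda_2:=\inf\big(\Sp L\setminus\{\lambda_1\}\big),\qquad
\gamma:=\min\{\lambda_2,0\}-\lambda_1 .
\end{equation}

\begin{theorem}[Ground state]\label{thm:eigen}
The energy $\E$ has exactly one nonnegative minimizer $\phi$ on $\Sph$. It belongs to $L^1\cap C_0$ and satisfies
\begin{equation}\label{eq:vp}
-K*\phi+W\phi=\lambda_1\phi
\end{equation}
at every point. Furthermore $\gamma>0$, and the following hold.
\begin{enumerate}[label=\roman*)]
\item $-\sigma^2<\lambda_1\le-b_\epsilon<0$, with
\begin{equation}\label{eq:b}
b_\epsilon:=\bigg(\sigma^2\iint_{B_\epsilon\times B_\epsilon}\frac{J(x-y)}{W(x)W(y)}\,dxdy-\int_{B_\epsilon}\frac{dx}{W(x)}\bigg)\bigg(\int_{B_\epsilon}\frac{dx}{W(x)^2}\bigg)^{-1}.
\end{equation}
\item $0<\phi\le\|K\|_{L^2}/(W-\lambda_1)$ on $\R^N$.
\item Every function in $L^2$ or in $C_0$ which solves~\eqref{eq:vp} almost everywhere is a multiple of $\phi$.
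\end{enumerate}
\end{theorem}

In particular $(\lambda_*,\phi)$ solves~\eqref{eq:eigenvalue}. In the next two statements, solutions are understood in the mild sense recalled in Sections~\ref{sec:linear} and~\ref{sec:rep-mut}.

\begin{theorem}[Convergence, linear equation]\label{thm:linear}
For each space $E$ and each $a\in(0,\gamma)$ there is $C>0$ such that the solution of~\eqref{eq:linear} with any initial value $u_0\in E$ obeys
\[
\big\|\e^{\lambda_*t}u(t)-\langle u_0,\phi\rangle\phi\big\|_E\le C\e^{-at}\big\|u_0-\langle u_0,\phi\rangle\phi\big\|_E,\qquad t\ge0 .
\]
\end{theorem}

\begin{theorem}[Convergence, replicator-mutator equation]\label{thm:rep-mut}
For each space $E$ and each $a\in(0,\gamma)$ there is $C>0$ with the following property. If $u_0\in E$ is nonnegative and $\langle u_0,\1\rangle=1$, then~\eqref{eq:rep-mut} has a unique solution with initial value $u_0$, and
\[
\bigg\|u(t)-\frac{\phi}{\langle\phi,\1\rangle}\bigg\|_E\le C\e^{-at}\big(\|f_0\|_E+\|f_0\|_{\MM}\big),\qquad t\ge0,
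\qquad\text{where } f_0:=\frac{u_0}{\langle u_0,\phi\rangle}-\phi .
\]
For $E=L^1$ or $E=\MM$, the right hand side equals $2C\e^{-at}\|f_0\|_E$.
\end{theorem}

A lower bound for the rate is also given in~\cite[Theorem~2.4]{AGK}. It plays no role in the three theorems above, but we include a version of it because its proof can be shortened too. Let $\Omega$ be a nonempty bounded open set outside which $W>0$, and define
\[
\eta:=\esssup_{\Omega-\Omega}K-\essinf_{\Omega-\Omega}K,\qquad
a_2:=2\sigma\bigg(\sup_{y\in\R^N}\int_{\Omega^c}\frac{K(x-y)}{W(x)}\,dx\bigg)^{1/2},
\]
\[
\Psi(\xi):=\min\Big\{\sigma^2,\ \tfrac12\eta\meas(\Omega)+a_2\sqrt\xi\Big\}-\xi,\qquad
\bar\Psi:=\sup_{\xi\ge0}\Psi(\xi)\ge0 .
\]

\begin{theorem}[Explicit rate]\label{thm:gap}
We have $\lambda_2\ge-\bar\Psi$, and therefore $\gamma\ge b_\epsilon-\bar\Psi$.
\end{theorem}

A few comments will make the comparison with~\cite{AGK} precise.

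\begin{enumerate}
\item Theorems~\ref{thm:eigen}, \ref{thm:linear} and~\ref{thm:rep-mut} contain the theorems with the same numbers in~\cite{AGK}, up to one necessary correction. The denominator of $b_\epsilon$ is printed there as $(\int_{B_\epsilon}W^{-1})^2$ instead of $\int_{B_\epsilon}W^{-2}$. With that denominator item i) is false in general, see Appendix~\ref{app:b}.

\item The number $\gamma$ does not depend on $E$. Any lower bound for it thus gives a rate in all the spaces, whereas the rate in~\cite{AGK} is quantified in $L^2$ only.

\item The function $\Phi$ used in~\cite{AGK} in place of $\Psi$ is $\min\{\sigma^2-\xi,\ \eta\meas(\Omega)+a_1\xi+a_2\sqrt\xi\}$ for some $a_1\in[0,\infty]$. For the same $\eta$ we have $\Psi\le\Phi$. In~\cite{AGK}, $\Omega$ is convex and $\eta$ is measured on $2\Omega$. Both proofs need it on $\Omega-\Omega$, which is the same set when the convex set $\Omega$ is symmetric about the origin. We make no claim about $2\Omega$ otherwise.

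\item Assumption~\ref{ass:link} serves only to obtain $\lambda_1\le-b_\epsilon$. All the conclusions not involving $b_\epsilon$ hold as soon as $\lambda_1<0$. The evenness of $J$, on the other hand, is essential to our method, and we do not revisit the non-symmetric results of~\cite[Section~6]{AGK}.
\end{enumerate}

Theorems~\ref{thm:eigen} and~\ref{thm:gap} are proved in Section~\ref{sec:L}, Theorem~\ref{thm:linear} in Section~\ref{sec:linear}, and Theorem~\ref{thm:rep-mut} in Section~\ref{sec:rep-mut}.

\section{The operator \texorpdfstring{$L$}{L}}\label{sec:L}

\subsection{A counting lemma}

For $\delta>0$, let $H_\delta$ be the range of the spectral projection of $L$ associated with $(-\infty,-\delta]$, see~\cite[Section~VIII.3]{RS1}. As $L$ is bounded below, $H_\delta\subset D(L)$, and $\E(u)\le-\delta$ for every unit vector $u\in H_\delta$.

\begin{lemma}\label{lem:count}
Each $H_\delta$ has finite dimension. Hence every negative point of $\Sp L$ is an eigenvalue and is isolated in $\Sp L$.
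\end{lemma}

\begin{proof}
Let $M:=\sigma^4/(2\delta)$, and let $F$ be the compact set $[W\le M]$. Outside $F$ we have $(K*u)u-Wu^2\le(K*u)^2/(4M)$. For a unit vector $u\in H_\delta$ this gives
\[
\delta\le-\E(u)\le\int_F(K*u)u+\frac{\sigma^4}{4M}\le\|K*u\|_{L^2(F)}+\frac\delta2 .
\]
If $u_1,\dots,u_n\in H_\delta$ are orthonormal, Bessel's inequality then yields
\[
n\,\frac{\delta^2}{4}\le\int_F\sum_{i=1}^n\langle K(x-\cdot),u_i\rangle^2\,dx\le\meas(F)\,\|K\|_{L^2}^2 .\qedhere
\]
\end{proof}

\subsection{The ground state}

From now on we fix the compact set
\[
G:=[W\le2\sigma^2].
\]

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
\emph{Existence and gap.} Let $f:=1/W$ on $B_\epsilon$ and $f:=0$ elsewhere. The strict inequality~\eqref{eq:link} forces $0<\int f<\infty$. Since $f^2\le f/\epsilon$ and $Wf^2=f$, the function $f/\|f\|_{L^2}$ lies in $\Sph$, and its energy is $-b_\epsilon$. So $\lambda_1\le-b_\epsilon<0$. By Lemma~\ref{lem:count}, $\lambda_1$ is an eigenvalue and $\gamma>0$.

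\smallskip
\emph{Sign and simplicity.} Normalized eigenfunctions for $\lambda_1$ minimize $\E$ on $\Sph$. Conversely, if $u$ is a minimizer, variations in $C_c(\R^N)$ give
\begin{equation}\label{eq:fixed}
u=\frac{K*u}{W-\lambda_1},
\end{equation}
so that $u$ is an eigenfunction. Being a convolution of two $L^2$ functions, $K*u$ lies in $C_0$ and is bounded by $\|K\|_{L^2}$. Hence we may take $u\in C_0$, with~\eqref{eq:fixed} valid everywhere and $|u|\le\|K\|_{L^2}/(W-\lambda_1)$.

Since $\E(|u|)\le\E(u)$, the function $|u|$ satisfies~\eqref{eq:fixed} too. If $u(x)=0$, then $(K*|u|)(x)=0$, and $u$ vanishes on $B(x,r_0)$. The zero set of $u$ is therefore both open and closed, hence empty. Thus each minimizer has a strict constant sign, and no two of them are orthogonal. The eigenspace is consequently a line, spanned by a positive minimizer $\phi$. This proves~\eqref{eq:vp} and ii). It also completes i), because $\lambda_1=\E(\phi)\ge\int W\phi^2-\sigma^2>-\sigma^2$.

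\smallskip
\emph{Integrability.} Let $\psi\in C_0$ solve~\eqref{eq:vp}. As $W-\lambda_1\ge2\sigma^2$ outside $G$, we have $|\psi|\le\1_G|\psi|+\frac12J*|\psi|$. Iterating $n$ times gives
\[
|\psi|\le\sum_{k=0}^{n-1}2^{-k}J^{*k}*(\1_G|\psi|)+2^{-n}\|\psi\|_{L^\infty},
\]
where $J^{*k}$ is the $k$-th convolution power of $J$. Letting $n\to\infty$ and then integrating, we get $\|\psi\|_{L^1}\le2\int_G|\psi|<\infty$. In particular $\phi\in L^1$. Moreover every solution in $C_0$ lies in $L^2$, and every solution in $L^2$ lies in $D(L)$ by the equation. This proves iii).
\end{proof}

\subsection{An explicit bound on the gap}

Nothing in the later sections depends on this one. The decomposition below is that of~\cite[Lemma~3.4]{AGK}. Imposing a zero integral on $\Omega$, rather than on $\R^N$, removes one of the terms estimated there.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We may assume $\eta<\infty$, since otherwise $\bar\Psi=\sigma^2$. We may also assume $\lambda_2<0$, so that $\lambda_2>\lambda_1$ is an eigenvalue. The plane spanned by $\phi$ and an eigenfunction for $\lambda_2$ contains a unit vector $u$ with $\int_\Omega u=0$. With $\xi:=\int_{\Omega^c}Wu^2$, we have
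\[
-\lambda_2\le-\E(u)\le\iint K(x-y)u(x)u(y)\,dxdy-\xi .
\]
The double integral is at most $\sigma^2$. Its part over $\Omega\times\Omega$ does not change when a constant is subtracted from $K$, so this part is at most $\frac12\eta(\int_\Omega|u|)^2\le\frac12\eta\meas(\Omega)$. By symmetry and the Cauchy--Schwarz inequality, the remaining part is at most
\[
2\bigg(\iint_{x\in\Omega^c}K(x-y)W(x)u(x)^2\,dxdy\bigg)^{1/2}\bigg(\iint_{x\in\Omega^c}\frac{K(x-y)}{W(x)}u(y)^2\,dxdy\bigg)^{1/2}\le a_2\sqrt\xi .
\]
Hence $-\lambda_2\le\Psi(\xi)\le\bar\Psi$.
\end{proof}

\section{Long time behaviour of the linear equation}\label{sec:linear}

We first recall how~\eqref{eq:linear} is solved. The formula $S_tf:=\e^{(\lambda_1-W)t}f$ defines a strongly continuous semigroup on each $E$, by dominated convergence in $L^p$ and $\MM$, and by density of $C_c(\R^N)$ in $C_0$. Its generator is the multiplication by $\lambda_1-W$, with domain $E(W):=\{f\in E:Wf\in E\}$.

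Convolution by $K$ is bounded on $E$. By the bounded perturbation theorem~\cite[Section~III.1]{EN}, the operator
\[
Af:=(\lambda_1-W)f+K*f,\qquad f\in E(W),
\]
generates a strongly continuous semigroup $(T_t)_{t\ge0}$, which satisfies for all $f\in E$
\begin{align}
T_tf&=S_tf+\int_0^tT_{t-s}(K*S_sf)\,ds,\label{eq:D1}\\
T_tf&=S_tf+\int_0^tS_{t-s}(K*T_sf)\,ds,\label{eq:D2}
\end{align}
and is the sum of the series obtained by iterating either formula. This series shows that $T_tf\ge S_tf$ when $f\ge0$, and that $T_tf$ is the same in all the spaces $E$ containing $f$. As for any strongly continuous semigroup~\cite[Section~II.6]{EN}, $v(t)=T_tf$ is the only continuous function such that
\begin{equation}\label{eq:mild}
\int_0^tv(s)\,ds\in E(W)\quad\text{and}\quad v(t)=f+A\int_0^tv(s)\,ds,\qquad t\ge0 .
\end{equation}
The mild solution of~\eqref{eq:linear} is $U_tu_0$, where $U_t:=\e^{-\lambda_*t}T_t$ is generated by $A-\lambda_*$.

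Since $\phi\in L^1\cap C_0$, the projections $Pf:=\langle f,\phi\rangle\phi$ and $Q:=I-P$ are bounded on every $E$. By~\eqref{eq:vp}, $\phi\in E(W)$ and $A\phi=0$, so $T_tP=P$. As $K$ is even and~\eqref{eq:vp} holds at every point, Fubini's theorem gives $\langle Af,\phi\rangle=\langle f,A\phi\rangle=0$ for $f\in E(W)$. So $PT_t=P$ by~\eqref{eq:mild}. We may therefore write
\[
R_t:=T_t-P=QT_t=T_tQ .
\]
Because $R_tu_0=R_t(Qu_0)$, Theorem~\ref{thm:linear} follows from the next estimate.

\begin{proposition}\label{prop:decay}
For each space $E$ there is $C>0$ such that $\|R_t\|_{E\to E}\le C(1+t)\e^{-\gamma t}$ for all $t\ge0$.
\end{proposition}

The proof occupies the rest of this section. Constants $C$ depend only on $J$, $\sigma$, $W$ and $E$.

\subsection{Analysis in \texorpdfstring{$L^2$}{L2}}

Here $T_t=\e^{-t(L-\lambda_1)}$, and $P$ is the spectral projection of $L$ associated with $\{\lambda_1\}$. By the spectral theorem, $R_t$ is self-adjoint and
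\begin{equation}\label{eq:L2}
\|R_t\|_{L^2\to L^2}\le\e^{-(\lambda_2-\lambda_1)t}\le\e^{-\gamma t}.
\end{equation}

\subsection{Analysis in \texorpdfstring{$\MM$ and in $L^p$ with $1\le p<2$}{M and in Lp with p<2}}\label{ss:small}

Let $E$ be one of these spaces. Young's inequality, with $K\in L^1\cap L^2$, and H\"older's inequality, with $\meas(G)<\infty$, give
\begin{equation}\label{eq:YH}
\|K*g\|_{L^2}\le C\|g\|_E\quad(g\in E),\qquad\|\1_Gg\|_E\le C\|g\|_{L^2}\quad(g\in L^2).
\end{equation}
Since $\lambda_1\le-\gamma$, we also have
\begin{equation}\label{eq:S}
\|S_t\|_{E\to E}\le\e^{-\gamma t},\qquad\|\1_{G^c}S_t\|_{E\to E}\le\e^{-(\gamma+2\sigma^2)t}.
\end{equation}
As $R_t=T_tQ$, it suffices to bound $v(t):=T_tf$ when $Pf=0$ and $\|f\|_E\le1$. Note that $Qv=v$, and put
\[
m(t):=\max_{0\le s\le t}\e^{\gamma s}\|v(s)\|_E<\infty .
\]

\emph{On $G$}, apply $\1_GQ$ to~\eqref{eq:D1}. By~\eqref{eq:L2}, \eqref{eq:YH} and~\eqref{eq:S},
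\begin{align*}
\|\1_Gv(t)\|_E&\le\|QS_tf\|_E+C\int_0^t\|R_{t-s}(K*S_sf)\|_{L^2}\,ds\\
&\le C\e^{-\gamma t}+C\int_0^t\e^{-\gamma(t-s)}\e^{-\gamma s}\,ds=C(1+t)\e^{-\gamma t}.
\end{align*}

\emph{Outside $G$}, multiply~\eqref{eq:D2} by $\1_{G^c}$. By~\eqref{eq:S},
\[
\e^{\gamma t}\|\1_{G^c}v(t)\|_E\le1+\sigma^2\int_0^t\e^{-2\sigma^2(t-s)}\,\e^{\gamma s}\|v(s)\|_E\,ds\le1+\tfrac12m(t).
\]

Adding the two bounds gives $\e^{\gamma t}\|v(t)\|_E\le C(1+t)+\frac12m(t)$. The right hand side is nondecreasing in $t$, so it also bounds $m(t)$. Hence $m(t)\le2C(1+t)$, as required.

\subsection{Analysis in \texorpdfstring{$C_0$ and in $L^p$ with $2<p<\infty$}{C0 and in Lp with p>2}}

Let $q\in[1,2)$ be the exponent conjugate to $p$, with $q=1$ if $E=C_0$. For $f,g\in C_c(\R^N)$, the symmetry of $R_t$ in $L^2$ and the result of Section~\ref{ss:small} in $L^q$ give
\[
|\langle R_tf,g\rangle|=|\langle f,R_tg\rangle|\le C(1+t)\e^{-\gamma t}\|f\|_E\|g\|_{L^q}.
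\]
Since $C_c(\R^N)$ is dense in $L^q$ and in $E$, Proposition~\ref{prop:decay} and Theorem~\ref{thm:linear} are proved.\qed

\section{Long time behaviour of the replicator-mutator equation}\label{sec:rep-mut}

In this section $u_0\in E$ is nonnegative and has mass one. In particular $u_0\in\MM$.

\begin{definition}\label{def:sol}
A nonnegative $u\in C([0,\infty),E)$ is a \emph{mild solution} of~\eqref{eq:rep-mut} when $w(t):=\langle u(t),W\rangle$ is locally integrable on $[0,\infty)$ and
\begin{equation}\label{eq:mild-nl}
u(t)=U_tu_0+\int_0^tw(s)\,U_{t-s}u(s)\,ds,\qquad t\ge0 .
\end{equation}
\end{definition}

In~\cite[Definition~5.1]{AGK}, local integrability is required of $\|Wu(t)\|_E$ instead of $w$. This is the same condition if $E=L^1$ or $\MM$. In any $E$, a mild solution in that sense is also one in ours: \eqref{eq:mild-nl} implies $U_{t-s}u(s)\ge U_tu_0\ne0$, so its integral converges only if $w\in L^1(0,t)$.

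\begin{proposition}[Reduction to the linear equation]\label{prop:normalize}
The function $u(t)=T_tu_0/\langle T_tu_0,\1\rangle$ is the one and only mild solution of~\eqref{eq:rep-mut}.
\end{proposition}

\begin{proof}
The mass $h(t):=\langle U_tu_0,\1\rangle$ is finite, and it is positive because $T_tu_0\ge S_tu_0$. Write~\eqref{eq:mild} in $\MM$ for the semigroup $(U_t)$, whose generator is $f\mapsto K*f-\sigma^2f-Wf$, and take total masses. Since $K*f-\sigma^2f$ has mass zero, Tonelli's theorem gives
\[
h(t)=1-\int_0^t\langle U_su_0,W\rangle\,ds .
\]
So $h$ is absolutely continuous, with $h'(t)=-\langle U_tu_0,W\rangle$ almost everywhere.

For a given locally integrable $w$, equation~\eqref{eq:mild-nl} is linear in $u$. It is solved by $u(t)=c(t)U_tu_0$ with $c(t):=\exp\int_0^tw$, and by no other continuous function, by Gr\"onwall's lemma. The remaining requirement $w=\langle u,W\rangle$ reads $c'/c=-ch'$, that is $(1/c)'=h'$. As $c(0)=h(0)=1$, it holds exactly when $c=1/h$, which corresponds to the locally integrable function $w=-h'/h$.
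\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep-mut}]
Since $\phi>0$ we have $\langle u_0,\phi\rangle>0$, so $f_0$ is well defined. It lies in $E\cap\MM$ and $Pf_0=0$. Set $r:=T_tf_0=R_tf_0$. Then $\phi+r=T_tu_0/\langle u_0,\phi\rangle$ is nonnegative, and its mass $\rho$ satisfies
\[
\|\phi\|_{L^\infty}\,\rho\ge\langle\phi+r,\phi\rangle=1 .
\]
Let $\hat\phi:=\phi/\langle\phi,\1\rangle$. Proposition~\ref{prop:normalize} gives $u(t)=(\phi+r)/\rho$, and therefore
\[
\|u(t)-\hat\phi\|_E=\frac1\rho\,\big\|r-\langle r,\1\rangle\hat\phi\big\|_E\le\|\phi\|_{L^\infty}\big(\|r\|_E+\|\hat\phi\|_E\|r\|_{\MM}\big).
\]
We conclude by applying Proposition~\ref{prop:decay} in $E$ and in $\MM$.
\end{proof}

\appendix

\section{About the constant \texorpdfstring{$b_\epsilon$}{b}}\label{app:b}

Denote by $\tilde b_\epsilon$ the constant printed in~\cite[Theorem~2.1]{AGK}. It has the numerator of~\eqref{eq:b} and the denominator $(\int_{B_\epsilon}W^{-1})^2$. Given $\ell>0$, replace $J$, $W$ and $B$ by $\ell^{-N}J(\cdot/\ell)$, $W(\cdot/\ell)$ and $\ell B$. Both sides of~\eqref{eq:link} are multiplied by $\ell^N$, and Assumptions~\ref{ass:J}--\ref{ass:link} remain true. The constant $\tilde b_\epsilon$ is multiplied by $\ell^{-N}$, so it exceeds $\sigma^2$ for small $\ell$. The inequalities $-\sigma^2<\lambda_1\le-\tilde b_\epsilon$ are then impossible. The constant~\eqref{eq:b} is invariant under this change of scale, and it is the one that the test function of~\cite[Lemma~3.2]{AGK} produces.

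\end{document}
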